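# Loschmidt echo in quantum cat maps: the onset of the Lyapunov regime for a fixed perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay rate of the Loschmidt echo of a chaotic map often oscillates with the perturbation strength χ instead of settling at the Lyapunov exponent λ. We derive the long-time rate for strongly chaotic cat maps with a fixed kick, making no statistical assumption. The formula of García-Mata and Wisniacki holds below the threshold χ ≈ e^λ, with an error doubly exponentially small in λ. For a class of kicks that includes the cosine, an explicit finite matrix replaces it above the threshold. Far above the threshold we prove that the rate tends to λ for most strengths. At integer multiples of the threshold it drops to about 2λ/3.

## 1. Introduction

The Loschmidt echo (LE) [1,2] measures how well a quantum evolution is undone by a slightly different one. For a quantum map $U$ and its perturbation $U_\chi$ it is

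$$M(n)=|\langle\psi|E_n|\psi\rangle|^2,\qquad E_n=U_\chi^{-n}U^n,\tag{1}$$

where χ is the perturbation strength in units of ħ. In a chaotic system one expects exponential decay, at a golden rule rate for small χ and at the Lyapunov rate λ for large χ [2–4]. Simulations of quantum maps also show large oscillations of the rate [5,6].

García-Mata and Wisniacki [7] attributed these oscillations to the average fidelity amplitude (AFA). Building on [8] and on the dephasing representation [9], they treated successive kicks as independent and obtained

$$\Gamma_0=-2\ln|c_0|,\qquad c_0=\langle e^{i\chi V}\rangle ,\tag{2}$$

where $V$ is the perturbation and the average is over phase space. For global perturbations and finite λ they conjectured (2) at least at short times, with a later crossover to Lyapunov decay. They left open the passage from (2) to the Lyapunov regime as χ grows.

The closest subsequent work is [10], reviewed in [11]. It obtains the rate λ for baker maps from a transfer matrix whose phases are assumed random, and estimates where the two regimes meet. The spectral radius of that matrix is inferred from numerics and a random matrix analogy.

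Rigorous results concern the related twisted transfer operators. They include one-sided bounds for expanding maps under a generic hypothesis [12], lower bounds on resonances of Anosov maps [13], and trace statistics for random $V$ [14]; see also [15]. The exact rate is known for prequantum cat maps [16], whose phase does not come from a kick. To our knowledge, the long-time Lyapunov rate has not been derived for a fixed kick.

Here we obtain (2), the Lyapunov regime and the crossover between them from one calculation. We work in the strongly chaotic limit considered in [7]. The echo is averaged over initial states only.

Section 2 reduces the AFA and the LE to a compact operator. Section 3 treats strengths below the threshold (3.1), the crossover (3.2), the Lyapunov regime (3.3) and the resonant strengths (3.4). Section 4 discusses the scope of the results.

## 2. Average fidelity amplitude

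Let $A$ be the cat map $\bar p=p+aq$, $\bar q=q+b\bar p$ (mod 1), with $a,b$ positive integers. Its trace is $\tau=2+ab=\Lambda+\Lambda^{-1}$, where $\Lambda=e^\lambda$. Along an orbit the angles $\theta_k=2\pi q_k$ obey

$$\theta_{k+1}+\theta_{k-1}=\tau\theta_k \pmod{2\pi}.\tag{3}$$

In even dimension $N=1/2\pi\hbar$ we set

$$U=e^{-i\pi Nb\hat p^2}e^{i\pi Na\hat q^2},\qquad U_\chi=Ue^{-i\chi V(2\pi\hat q)}.$$

The kick $V$ is a real trigonometric polynomial, normalized by $\max|V'|=1$. The choice $V=\cos\theta$ is the perturbation $f_2$ of [7].

We study the AFA, the LE of position states $|q_j\rangle$, and the LE of periodized symmetric Gaussian states $\psi_x$:

$$O(n)=\lim_{N\to\infty}\frac1N\operatorname{tr}E_n,\qquad M_{\rm pos}(n)=\lim_{N\to\infty}\frac1N\sum_j|\langle q_j|E_n|q_j\rangle|^2,$$

$$M_{\rm coh}(n)=\limsup_{N\to\infty}\int|\langle\psi_x|E_{t+n}|\psi_x\rangle|^2dx,\qquad t=\Big\lfloor\frac{\ln N}{2\lambda}\Big\rfloor .$$

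Thus for Gaussian states time is counted from the Ehrenfest time. The decay rate of a sequence $X(n)$ is $-\limsup n^{-1}\ln X(n)$. We write $\Gamma_{\rm AFA}$, $\Gamma_{\rm pos}$, $\Gamma_{\rm coh}$ for the rates of $|O|^2$, $M_{\rm pos}$, $M_{\rm coh}$. **Every statement about Γ applies to all three.** In this section constants may depend on $A$, $V$ and χ.

### 2.1. Semiclassical limit and transfer operator

Let $W_\nu=e^{2\pi i(\nu_1\hat q+\nu_2\hat p)}$ and $\mathrm{Op}(F)=\sum_{\nu\in\mathbb Z^2}\hat F(\nu)W_\nu$. We use the standard identities [17]

$$W_\nu W_{\nu'}=e^{-i\pi(\nu_1\nu_2'-\nu_2\nu_1')/N}W_{\nu+\nu'},\qquad U^{-1}\mathrm{Op}(F)U=\mathrm{Op}(F\circ A).$$

Up to sign, $W_\nu$ depends only on ν mod $N$. Distinct classes are orthonormal for $\|Y\|_N^2=N^{-1}\operatorname{tr}Y^\dagger Y$. The Cauchy–Schwarz inequality therefore gives $\|\mathrm{Op}F\|_N\le C\|(1+|\nu|/N)^2\hat F\|_{\ell^2}$.

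Put $f=e^{i\chi V(\theta_0)}$ and $F_n=\exp\big(i\chi\sum_{k=0}^{n-1}V(\theta_k)\big)$. Then

$$E_n=\mathrm{Op}(f)\,U^{-1}E_{n-1}U,\qquad F_n=f\cdot F_{n-1}\circ A .$$

Derivatives of order $s$ of $F_n$ are $O(\Lambda^{sn})$. Replacing $\mathrm{Op}(f)\mathrm{Op}(F_{n-1}\circ A)$ by $\mathrm{Op}(F_n)$ drops factors $1+O(|j\nu_2|/N)$, where $j$ is a frequency of $f$. This costs $O(\Lambda^n/N)$ in norm. Summing over the steps,

$$\|E_n-\mathrm{Op}F_n\|_N\le C\Lambda^n/N\qquad(\Lambda^n\le N).\tag{4}$$

This is the dephasing representation with an error bound.

Both families of states average to the maximally mixed state, so the mean of $|\langle\psi|Y|\psi\rangle|^2$ is at most $\|Y\|_N^2$. For $|\nu|\le N/2$, Gaussian integration gives $\langle\psi_x|W_\nu|\psi_x\rangle=e^{2\pi i\nu\cdot x-\pi|\nu|^2/2N}+O(e^{-cN})$. Higher frequencies are negligible by the derivative bounds. Hence

$$O(n)=\int F_n,\quad M_{\rm pos}(n)=\int\Big|\int F_n\,dp\Big|^2dq,\quad M_{\rm coh}(n)=\limsup_N\sum_\nu|\hat F_{t+n}(\nu)|^2e^{-\pi|\nu|^2/N}.\tag{5}$$

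We have $F_n=L^n1$, where $LF=f\cdot F\circ A$. By (3), this operator acts on the characters $e_{l,m}=e^{i(l\theta_0-m\theta_{-1})}$ as

$$Le_{m,k}=\sum_lc_{\tau m-k-l}\,e_{l,m},\qquad c_j=\frac1{2\pi}\int_0^{2\pi}e^{i\chi V(\theta)+ij\theta}d\theta .\tag{6}$$

Iterating (6) gives a Fourier path expansion like that of the standard map [18].

In the spirit of [19], we let $L$ act on series $u=\sum u_{lm}e_{l,m}$ with norm $\|u\|^2=\sum|u_{lm}|^2e^{2|m|-2|l|}$. In the normalized basis its entries are $e^{2|m|-|l|-|k|}c_{\tau m-k-l}$. Shifting the contour in (6) by $\pm i\eta$, with $0<\eta<1$, bounds their moduli by

$$\exp\big[\,|\chi|(\eta+C_V\eta^2)-(\eta\tau-2)|m|-(1-\eta)(|l|+|k|)\big].\tag{7}$$

Taking $\eta=3/4$ shows that $L$ is Hilbert–Schmidt. Taking η small gives a *tail bound*: if $|\chi|\le(m_0-\varepsilon)\tau$ and τ is large, the entries with $|m|\ge m_0$ form an operator of norm at most $Ce^{-c\tau}$. These constants depend only on $V$, $m_0$ and ε.

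### 2.2. Relation between the echo and the fidelity amplitude

Write $r(\cdot)$ for the spectral radius.

**Proposition 1.** *The rates satisfy*

$$-2\ln r(L)\le\Gamma_{\rm coh}\le\Gamma_{\rm pos}\le\Gamma_{\rm AFA}.\tag{8}$$

*If $V$ is even, $L$ may be restricted to the even series, $u_{lm}=u_{-l,-m}$.*

*Proof.* Let $\rho=\limsup\|F_n\|^{1/n}\le r(L)$. If $V$ is even, so is each $F_n$. Convolution with $(c_j)$ is unitary, so (5) and (6) give

$$|O(n)|^2\le M_{\rm pos}(n)=\sum_l|(F_n)_{l0}|^2=\sum_k|(F_{n-1})_{0k}|^2\le\|F_{n-1}\|^2 .$$

It remains to show that $\Gamma_{\rm coh}=-2\ln\rho$.

Since $\Lambda^t\asymp\sqrt N$, the function $F_t$ is bounded uniformly in $N$ on complex strips of width $O(N^{-1/2})$. Thus $\|e^{\eta|\nu|/\sqrt N}\hat F_t\|_{\ell^2}\le C_\eta$ for every $\eta>0$. Decomposing along the eigenvectors of $A$ shows that the frequency of $e_{l,m}\circ A^t$ has modulus between $c\sqrt N|l-m/\Lambda|$ and $C\sqrt N(|l|+|m|)$. As $F_{t+n}=F_t\cdot F_n\circ A^t$, for a large fixed η we get

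$$\|e^{-\eta|\nu|/\sqrt N}\hat F_{t+n}\|_{\ell^2}\le C\sum_{l,m}e^{-2|l-m/\Lambda|}|(F_n)_{lm}|\le C\|F_n\|.\tag{9}$$

By (5), $M_{\rm coh}(n)\le C\|F_n\|^2$.

Conversely, $(F_n)_{lm}$ is the $L^2$ scalar product of $F_t\cdot e_{l,m}\circ A^t$ with $F_{t+n}$. Split it at $|\nu|=B\sqrt N$, using (5) for low frequencies and (9) for high ones:

$$|(F_n)_{lm}|\le e^{\pi B^2/2}M_{\rm coh}(n)^{1/2}+C_{lm}e^{-B}\|F_n\| .$$

Suppose $\rho>0$. By compactness, $\sum z^nF_n$ is meromorphic, with its nearest poles on $|z|=1/\rho$. Hence $\|F_n\|\le Cn^C\rho^n$, and some component satisfies $|(F_n)_{lm}|\ge c\rho^n$ infinitely often. Taking $B$ to be a large multiple of $\ln n$ gives $M_{\rm coh}(n)\ge e^{-C\ln^2n}\rho^{2n}$ infinitely often. ∎

### 2.3. A bound valid at every Lyapunov exponent

The rate (2) diverges as $\chi\to\infty$. The true rate cannot do so, by a subharmonicity argument of the kind introduced by Herman [20].

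**Proposition 2.** *For every $A$, $V$ and $y>0$,*

$$\int_{\mathbb R}\Gamma(\chi)\frac{y\,d\chi}{\pi(\chi^2+y^2)}\le2\lambda .$$

*Proof.* Let $S=\sum_{k<n}V(\theta_k)$ and $\Omega(\chi)=\int e^{i\chi(S-\min S)}dq\,dp$. This function is holomorphic and bounded by 1 in the upper half plane. Therefore $\ln\Omega(iy)$ is at most the Poisson mean of $\ln|\Omega|=\ln|O(n)|$.

Around a minimum of $S$, take a rectangle of unstable side $c\Lambda^{-n}$ and stable side $c$. On it $S-\min S\le C$, so $\Omega(iy)\ge c_y\Lambda^{-n}$. Now apply Fatou's lemma to $-2n^{-1}\ln|O(n)|\ge0$, and use (8). ∎

## 3. Decay rates for strongly chaotic maps

From now on constants are independent of τ and χ. We put $\kappa=\chi/\tau\ge0$ and note that $\ln\tau-\lambda\to0$ as $\tau\to\infty$.

### 3.1. Decay rate below the threshold

**Theorem 1.** *For every $V$ and $\varepsilon>0$ there are $C,c>0$ such that*

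$$\big|\,e^{-\Gamma/2}-|c_0|\,\big|\le Ce^{-c\tau}\qquad\text{whenever }\chi\le(1-\varepsilon)\tau .$$

*Proof.* We may assume that τ is large. Let $L_0$ consist of the entries of (6) with $m=0$. Then $\|L_0\|\le C$, and the tail bound gives $\|L-L_0\|\le\delta^6$ with $\delta=Ce^{-c\tau}$. Equation (6) shows that $L_0^3=c_0L_0^2$, so

$$(z-L_0)^{-1}=\frac1z+\frac{L_0}{z^2}+\frac{L_0^2}{z^2(z-c_0)} .$$

Outside the discs of radius δ about 0 and $c_0$, this has norm $O(\delta^{-3})$. There $(z-L)^{-1}$ exists and differs from it by $O(1)$. In particular $r(L)\le|c_0|+\delta$.

Suppose $|c_0|>3\delta$. Since $((z-L_0)^{-1}1)_{00}=1/(z-c_0)$, the integral of $((z-L)^{-1}1)_{00}$ around $|z-c_0|=\delta$ is $2\pi i+O(\delta)$. So $\sum O(n)z^{-n-1}$ has a pole inside this circle. In all cases $e^{-\Gamma_{\rm AFA}/2}\ge|c_0|-3\delta$, and (8) completes the proof. ∎

Below the threshold, then, no late crossover to Lyapunov decay occurs. For the cosine kick $c_0=J_0(\chi)$. At zeros of $J_0$ in this range, even the LE of Gaussian states decays at a rate of at least $ce^\lambda-C$.

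### 3.2. The crossover

We call $V$ *cosine-like* if it is a combination of $\cos k\theta$ with $k$ odd, $V''<0$ on $[0,\pi/2)$, and $V'''(\pi/2)\ne0$. Examples are $\cos\theta$ and all its small deformations by such harmonics. **In the rest of section 3, $V$ is cosine-like** and $L$ acts on even series.

The force $-V'$ increases from 0 to 1 on $[0,\pi/2]$. Let $g$ be its inverse, so that $g=\arcsin$ for the cosine. The function $g$ is odd and analytic on $(-1,1)$, and on $[0,1)$

$$0<g'(\xi)\le C(1-\xi)^{-1/2},\qquad|g''(\xi)|\le C(1-\xi)^{-3/2}.\tag{10}$$

Let $R<\kappa<R+1$ with $R$ an integer. We use indices $x=(m,\sigma)$, with $0\le m\le R$ and $\sigma=\pm1$. Set $g_m=g(m/\kappa)$ and

$$\vartheta_{m,+}=g_m,\qquad\vartheta_{m,-}=\pi-g_m,\qquad\varphi_m=\tau[\kappa V(g_m)+mg_m]-\pi/4,$$

$$d_{m,+}=e^{i\varphi_m},\quad d_{m,-}=(-1)^{\tau m}e^{-i\varphi_m},\quad\beta_0^2=\frac{g'(0)}{2\pi\kappa},\quad\beta_m^2=\frac{2g'(m/\kappa)}{\pi\kappa}\ \ (m\ge1).$$

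Define two matrices of size $2R+2$:

$$K_{xx'}=\cos(m\vartheta_{x'}+m'\vartheta_x),\qquad D=\operatorname{diag}(\beta_md_x).\tag{11}$$

**Theorem 2.** *Fix $R\ge0$ and $\varepsilon>0$. The fraction of $\chi\in[R\tau,(R+1)\tau]$ for which*

$$|\Gamma-\lambda+2\ln r(KD)|>\varepsilon$$

*tends to zero as $\tau\to\infty$.*

For $R=0$ and the cosine kick, $r(KD)=\sqrt{2/\pi\kappa}\,|\cos(\chi-\pi/4)|$. This reproduces the large-χ form of (2).

*Proof. Step 1: stationary phase.* For $0\le m\le R$, the phase $\kappa V(\theta)+m\theta$ has exactly two stationary points, $\vartheta_{m,\pm}$. Since $c_{-j}=c_j$,

$$\sqrt\tau\,c_{\pm(\tau m-j)}=\Big(\frac{g'(m/\kappa)}{2\pi\kappa}\Big)^{1/2}\sum_\sigma d_{m,\sigma}e^{-ij\vartheta_{m,\sigma}}+O\Big(\frac{(1+|j|)^4}\tau\Big).\tag{12}$$

The tail bound controls $|m|>R$. Hence $\|\sqrt\tau L-\mathcal B\|\to0$, uniformly for κ in compact subsets of $(R,R+1)$, where

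$$\mathcal Bu=\sum_x\beta_md_x\,y_x(u)\,w_x,\quad y_x(u)=\sum_ke^{-ik\vartheta_x}u_{mk},\quad w_x=\tfrac12\sum_le^{-il\vartheta_x}(e_{l,m}+e_{-l,-m}).\tag{13}$$

Substitution gives $y_x(w_{x'})=K_{xx'}$, so $r(\mathcal B)=r(KD)$. If $\mathbf e$ is the indicator vector of the two indices with $m=0$, then

$$G(z):=((1-z\mathcal B)^{-1}1)_{00}=1+z\,\mathbf e^TD(1-zKD)^{-1}\mathbf e .$$

*Step 2: the phases equidistribute.* Let κ be uniform on $(R,R+1)$. We claim that the law of $(\kappa,\varphi_0,\dots,\varphi_R)$, with phases mod $2\pi$, tends to the uniform law.

A nonzero integer combination $\sum n_m\varphi_m$ equals $\tau\Phi(\kappa)$ plus a constant, where

$$\Phi'=\sum n_mV(g_m),\qquad\Phi''=\kappa^{-3}\sum n_mm^2g'(m/\kappa).$$

Let $m_*$ be the largest index with $n_m\neq0$. If $m_*=0$, then $\Phi'=n_0V(0)\ne0$. Otherwise Φ is analytic for $\kappa>m_*$ and $\Phi''$ diverges as $\kappa\downarrow m_*$. In both cases $\Phi'$ has only isolated zeros. So the integral of $e^{i\tau\Phi}$ over any subinterval tends to zero, and Weyl's criterion proves the claim. Length variables are converted into independent phases in a similar way for quantum graphs [21].

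*Step 3: every nonzero eigenvalue contributes to the AFA.* Regard $\zeta_m=e^{i\varphi_m}$ as independent variables and let $P=\det(1-zKD)$. We show that, for almost every $(\kappa,\varphi)$, $P$ has zeros and each is a pole of $G$. For $R=0$ this is clear, because $G=1/P$. Let $R\ge1$.

First we show that the minor $\Delta(\kappa)=\det[K_{(m,+),(m',+)}]$ has only isolated zeros. Write $g(\xi)=\xi h(\xi^2)$ and $X_m=m^2/\kappa$. The entries of the minor are $\Psi_\kappa(X_m,X_{m'})$, where

$$\Psi_\kappa(X,Y)=\cos\big(\sqrt{XY}\,[h(X/\kappa)+h(Y/\kappa)]\big).$$

As $\kappa\to\infty$ at fixed $R$, these holomorphic functions converge near the origin to $\cos(2h(0)\sqrt{XY})$, and $X_m\to0$. Taking divided differences of rows and columns gives

$$\frac{\Delta(\kappa)}{\prod_{m<m'}(X_m-X_{m'})^2}\longrightarrow\prod_{k=0}^R\frac{(-4h(0)^2)^k}{(2k)!}\neq0 .$$

Since Δ is analytic for $\kappa>R$, its zeros are isolated. Fix κ with $\Delta(\kappa)\ne0$.

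Next we show that $P$ is irreducible in $\mathbb C[z,\zeta_0^{\pm1},\dots,\zeta_R^{\pm1}]$. Suppose $P=P_1P_2$. After multiplication by units, $P_i=1$ at $z=0$. Let $I_i$ be the set of $(m,\sigma)$ such that $P_i$ contains a positive power of $\zeta_m^\sigma$. Highest powers add under multiplication, and they are at most 1 for $P$. Thus $I_1$ and $I_2$ are disjoint.

Take $x=(0,\sigma)$ and $x'=(m',\sigma')$ with $m'\ge1$, so that $K_{xx'}=\pm1$. In $\ln P=-\sum z^n\operatorname{tr}(KD)^n/n$, the monomial $z^2\zeta_0^\sigma\zeta_{m'}^{\sigma'}$ has coefficient $\pm\beta_0\beta_{m'}\neq0$. It must occur in $\ln P_1$ or $\ln P_2$, so $x$ and $x'$ lie in the same $I_i$.

Consequently all indices lie in one set, say $I_1$, and $P_2$ depends only on $z$. Then $P_2$ divides the coefficient of $\zeta_0\cdots\zeta_R$ in $P$, which is $(-z)^{R+1}\Delta\prod\beta_m$. As $P_2(0)=1$, this forces $P_2=1$.

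Finally, $G=Q/P$ with $Q$ in the same ring. The coefficient of $z^n\zeta_0^n$ in $G$ is $\beta_0^n\neq0$ for every $n$, so $P$ does not divide $Q$. Their resultant in $z$ is therefore a nonzero Laurent polynomial. For almost every φ, $P$ is nonconstant and shares no zero with $Q$.

*Step 4: conclusion.* Treat even and odd τ separately. At a point $(\kappa,\varphi)$ given by step 3, $G$ has a pole of modulus $1/r(KD)$. A pole is detected by a nonzero contour integral, so it persists under small perturbations of $\mathcal B$. The spectral radius is also upper semicontinuous.

By step 1 and (8), each such point has a neighbourhood in which $|\Gamma-\lambda+2\ln r(KD)|\le\varepsilon$ for all large τ. Finitely many of these neighbourhoods cover all but an arbitrarily small measure. Step 2 completes the proof. ∎

### 3.3. The Lyapunov regime

**Theorem 3.** *There are $C,c>0$, depending only on $V$, such that for every $R\ge1$*

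$$\limsup_{\tau\to\infty}\ \frac1\tau\,\mathrm{Leb}\big\{\chi\in[R\tau,(R+1)\tau]:\ |\Gamma(\chi)-\lambda|>R^{-c}\big\}\le CR^{-c}.$$

The error is additive, and the limiting rate depends on neither the strength nor the shape of the kick. In the same window, (2) would give at least $\lambda+\ln R-C$.

We may assume that $R$ is large and that $\kappa\ge R+R^{-1/2}$. By Theorem 2 and step 2 of its proof, it suffices to take the $\varphi_m$ independent and uniform and to show that

$$\mathbb P\big(|\ln r(KD)|\ge R^{-c}\big)\le CR^{-c}.\tag{14}$$

There are only $R+1$ random phases, so most of the cancellation must come from the deterministic matrix $K$. We will show that it justifies the diagonal approximation [22] up to times that are a power of $R$. Anderson and Farrell [23] exploit a related cancellation in moments of fixed order.

The function $g'$ is piecewise monotone and $\int_0^1g'=\pi/2$. With (10), this gives

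$$\beta_m^2\le CR^{-1/4},\qquad s:=\sum_m\beta_m^2=1+O(R^{-1/4}).\tag{15}$$

**Lemma.** *For integers $(j_1,j_2)\ne(0,0)$ with $|j_1|,|j_2|\le4$, and any $|u_m|,|u'_m|\le1$,*

$$\Big|\sum_{m,m'}\beta_m^2\beta_{m'}^2u_mu'_{m'}\,e^{i(j_1mg_{m'}+j_2m'g_m)}\Big|\le CR^{-c}.$$

*Proof.* Let $\eta=R^{-1/20}$. Terms with $m$ or $m'$ above $(1-\eta)\kappa$ have total weight $O(\eta^{1/2})$. Cut the remaining range into squares of side $H\asymp R^{3/5}$. The mixed derivative of the phase is

$$\gamma=\kappa^{-1}[j_1g'(m'/\kappa)+j_2g'(m/\kappa)].$$

By (10), it varies by $O(HR^{-2}\eta^{-3/2})=o(\eta/R)$ on a square.

Discard the squares on which $|\kappa\gamma|\le\eta$ somewhere. To bound their weight, use the variable $\theta=g(m/\kappa)$. The weights become comparable to $d\theta$, and $g'=-1/V''(\theta)$. When the other variable is fixed, $|\kappa\gamma|\le2\eta$ confines $V''$ at a variable with nonzero coefficient to an interval of length $O(\eta)$. Since $V''$ is a nonconstant trigonometric polynomial, the discarded weight is $O(\eta^c)$.

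On each remaining square, freeze γ. The phase is then $\gamma mm'$ plus a function of $m$ and a function of $m'$, with error $O(H^3R^{-2}\eta^{-3/2})=O(R^{-1/8})$. When $|\gamma|H\le\pi$, as holds here, the large sieve inequality [24] bounds the norm of the $H\times H$ matrix $e^{i\gamma mm'}$ by $(H+2\pi/|\gamma|)^{1/2}$. This is $O((R/\eta)^{1/2})$. Summing over the squares gives

$$C(R/H)^2\,(\eta^{-1/2}R^{-1})^2\,H\,(R/\eta)^{1/2}=O(R^{-1/40}).\qquad∎$$

*Proof of (14). Diagrams.* Consider the expectation of a product of at most four factors. Each factor is $\operatorname{tr}(KD)^n$, an entry of $(KD)^nK$, or the conjugate of one of these, with $n\ge5$.

Represent a trace by a cycle and an entry by a path. Vertices carry entries of $D$, edges carry entries of $K$, and the ends of a path carry extra factors bounded by 1. Let $v\le R^{1/5}$ be the total number of vertices, so that $s^v=1+O(R^{-1/20})$. There are at least $v-4$ edges. On each edge we substitute

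$$K_{xx'}=\tfrac12\,\sigma'^{\,m}\sigma^{m'}\sum_{\epsilon=\pm1}e^{i\epsilon(\sigma'mg_{m'}+\sigma m'g_m)}.\tag{16}$$

Expand the expectation of the factors $d_x$ and $\bar d_x$ in joint cumulants. This gives a sum over partitions of the vertices into blocks. A cumulant vanishes unless its block has a common label $m$ and contains $e^{i\varphi_m}$ and $e^{-i\varphi_m}$ equally often. A nonzero cumulant has modulus 1 for a *pair*, and at most $j^j$ for a *large* block of size $j\ge4$.

A *diagram* is a choice of partition, signs σ and signs ε obeying this balance condition. Its value is a sum over one unrestricted label per block.

Two distinct pairs are *linked* if an edge joins them. The edges of a link together carry a phase as in the Lemma. Call the link *oscillating* if $(j_1,j_2)\ne(0,0)$. A non-oscillating link consists of exactly two disjoint edges, for the following reasons:

- An odd number of edges makes $j_1$ odd.
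- Four edges would form a cycle of length 4.
- Two edges with a common vertex end at the two vertices of one pair. These lie in the same component, so their σ are opposite. By (16) the exponents cannot cancel.

Call a vertex *defective* if its block is large, is adjacent to a large block, or has an oscillating link. Let $k$ be the number of defective vertices.

*Size of a diagram.* We claim that the value of a diagram has modulus at most

$$C\,2^{-v}(CvR^{-c_1})^k\tag{17}$$

for some $c_1>0$. The edges supply the factor $C2^{-v}$. Summing a label in absolute value gives $s$ for a pair. By (15), it gives at most $(CvR^{-1/16})^j$ for a large block of size $j$. This proves (17) if large blocks contain at least $k/10$ vertices.

Otherwise large blocks and their neighbouring pairs contain fewer than $k/2$ vertices, so there are at least $k/8$ oscillating links. A pair has at most four links. We can therefore choose greedily at least $k/200$ oscillating links, no two of which share a pair or are joined by a link. With all other labels frozen, the sum factorizes over the chosen links. Applying the Lemma to each factor proves (17).

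*Number of diagrams.* A non-defective pair has at most two links. These pairs therefore form *ladders*, each made of two walks along the graph paired vertex by vertex. A ladder is fixed by two starting vertices, two directions and a length, which gives at most $4v^3$ choices.

Each ladder either touches a defective vertex or fills whole components. So there are at most $2k+4$ ladders. The defective vertices and their blocks can be chosen in at most $v^{2k}$ ways.

The signs σ allow two choices per non-defective pair, hence at most $2^{v/2+k}$ in all. The signs ε allow two choices per link within a ladder. Every other edge touches a defective vertex or lies inside an end pair of a ladder. This gives at most $2^{v/2+6k+8}$ choices.

There are thus at most $2^v(Cv)^{C(k+1)}$ diagrams with given $k$. Choose $c_2>0$ small and let $v\le R^{c_2}$. By (17), all diagrams with $k\ge1$ together contribute $O(R^{-c_1/2})$. Those with $k=0$ contribute $O(v^C)$.

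*Upper bound.* Let $n_0=\lfloor R^{c_2}/8\rfloor$. The expansion for two paths shows that each entry of $(KD)^{n_0}K$ has mean square $O(n_0^C)$. By Markov's inequality, with probability at least $1-1/R$,

$$r(KD)^{n_0+1}\le\|(KD)^{n_0}K\|\,\|D\|\le R^C .$$

*Lower bound.* Take traces of odd lengths in $[n_0,2n_0]$. When $k=0$, the pairing is a graph automorphism of order two without fixed vertices. It cannot preserve an odd cycle, so it matches distinct cycles of equal length.

Two cycles of length $n$ can be matched in $2n$ ways. Each matching has $2^n$ choices of σ, $2^n$ choices of ε and a factor $2^{-2n}$. The total has modulus at most $2ns^n$. It equals $2ns^n$ when exactly one cycle is conjugated, because every sign then appears squared.

Put $Y_n=|\operatorname{tr}(KD)^n|^2/2n$. For distinct odd $n,n'$ we obtain

$$\mathbb EY_n=1+O(R^{-c}),\qquad\mathbb EY_nY_{n'}=1+O(R^{-c}),\qquad\mathbb EY_n^2\le3+O(R^{-c}).$$

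The average of $Y_n$ over odd $n\in[n_0,2n_0]$ thus has variance $O(1/n_0+R^{-c})$. By Chebyshev's inequality, with probability $1-O(R^{-c})$ some such $n$ has $Y_n\ge1/2$. For this $n$,

$$1\le|\operatorname{tr}(KD)^n|\le(2R+2)\,r(KD)^n .$$

The two bounds give $|\ln r(KD)|\le C(\ln R)/n_0$. After decreasing $c$, this proves (14) and Theorem 3. ∎

### 3.4. Resonant strengths

At integer κ two stationary points merge, and the decay becomes much slower.

**Theorem 4.** *Fix an integer $R\ge1$ and put $\gamma_V=\mathrm{Ai}(0)\,(2/|V'''(\pi/2)|)^{1/3}$. As $\tau\to\infty$,*

$$\Gamma=\tfrac23\lambda+\tfrac23\ln R-2\ln(2\gamma_V)+o(1),$$

*uniformly for $|\chi-R\tau|\le1$, apart from finitely many χ for each τ.*

*Proof.* The phase $V(\theta)+\theta$ has a single stationary point, which is cubic and lies at $\pi/2$. Hence

$$\chi^{1/3}c_{\pm(\tau R-j)}=\gamma_V\,i^{\tau R-j}+O\big((1+|j|)^C\tau^{-1/3}\big).$$

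The part of $L$ with $|m|\neq R$ is $O(\tau^{-1/2})$, by (12) and the tail bound. So $i^{-\tau R}\chi^{1/3}L$ converges in norm to $u\mapsto2\gamma_Vy(u)w$. Here $y$ and $w$ are given by (13) with $m=R$ and $\vartheta=\pi/2$, and $y(w)=(-1)^R$.

Thus $L$ has a simple dominant eigenvalue μ of modulus $(2\gamma_V+o(1))\chi^{-1/3}$. Its spectral projector Π tends to $u\mapsto(-1)^Ry(u)w$.

The coefficient of $\mu^n$ in $O(n)$ is $(\Pi1)_{00}$. Both $L1$ and the functional $u\mapsto(Lu)_{00}$ have norm $O(\tau^{-1/2})$. Therefore

$$\mu^2(\Pi1)_{00}=(L\Pi L1)_{00}=(-1)^Rc_R^2+o(1/\tau).$$

By (12), $\sqrt\tau|c_R|=\beta_0|e^{i\varphi_0}+(-1)^Re^{-i\varphi_0}|+o(1)$, with $\varphi_0=\chi V(0)-\pi/4$. This is bounded away from zero at some point of the interval. The coefficient is analytic in χ, so it has finitely many zeros there. At all other χ, the two ends of (8) equal $-2\ln|\mu|$. ∎

At these strengths (2) gives at least $\lambda-C$. Thus the threshold in Theorem 1 is sharp, and the exceptional set in Theorem 3 cannot be removed.

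## 4. Conclusions

In a strongly chaotic cat map, the long-time decay of the echo is organized by the ratio $\kappa=\chi/\tau\approx\chi e^{-\lambda}$. For $\kappa<1$ the rate (2) persists at long times. Each time κ crosses an integer, the rate drops to about 2λ/3 and two new indices enter the matrix (11). At large κ the spectral radius of this matrix concentrates at 1, and this is the Lyapunov regime. The results apply equally to the AFA, to position states and to Gaussian states.

The threshold is consistent with figure 2 of [7]. There $\tau=18$, and in our normalization the four strengths are $\kappa\approx0.29$, $0.59$, $0.99$ and $7.3$. Two of the reported curves follow (2), one has two slopes, and one has slope λ.

The limits are taken in a definite order: $N\to\infty$, then time, then λ, and finally κ. By (4), the classical amplitude approximates the quantum one for times proportional to $\ln N$; we do not treat saturation. Theorem 1 and both propositions cover every trigonometric polynomial kick, while Theorems 2–4 require a cosine-like one. We have not proved that $\Gamma\to\lambda$ as $\chi\to\infty$ at fixed λ, where we have only Proposition 2. Nonlinear unperturbed maps are also not covered.
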